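# Algebraic links in Seifert homology spheres with equal Alexander polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all pairs of algebraic links in a Seifert fibred homology sphere that have the same multivariable Alexander polynomial. At most two topological types share a polynomial. With four or more singular fibres the polynomial is a complete invariant, and with three we give an exact arithmetic criterion for completeness. In the Poincaré sphere, every coincidence arises by applying one satellite pattern to the $(2,9)$- and $(3,4)$-cables of the fibre of multiplicity 5.

## 1. Introduction

Let $X$ be a normal complex surface singularity whose link $\Sigma$ is an integral homology sphere. A reduced curve germ on $X$ cuts out an *algebraic link* $L=K_1\cup\dots\cup K_r\subset\Sigma$. Two links have the same *type* if an orientation-preserving homeomorphism of $\Sigma$ takes one to the other, respecting the orientations and numbering of the components. We normalise the Alexander polynomial $\Delta_L(t_1,\dots,t_r)$ to be a polynomial with constant term 1.

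### Previous results

Yamamoto [Y] proved that $\Delta_L$ determines the type of an algebraic link in $S^3$.

Campillo, Delgado and Gusein-Zade [CDG1] studied the Poincaré sphere, the link of the $E_8$ singularity. Let $D_5,\dots,D_8$ be the components along the long tail of its minimal resolution. They proved that $\Delta_L$ determines the type among curves whose strict transforms do not meet $D_8$ at a smooth point of the exceptional divisor. They also found two branches with different resolution graphs and equal Alexander polynomials. The arXiv version of [CDG1] leaves open whether these two knots are equivalent.

In [CDG2] they showed that one may exclude $D_6$ instead of $D_8$, and they treated a related series on the other rational double points. Both papers have analogues, under the same restrictions, for divisorial valuations.

More recently, Almirón, Moyano-Fernández and Olivares-Fernández [AMO] attached to each complete intersection numerical semigroup a family of knots in homology spheres with a common Alexander polynomial. Here we fix the ambient manifold and find all coincidences.

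### New results

We impose no restriction on the curves, and we allow any Seifert homology sphere $\Sigma=\Sigma(a_1,\dots,a_n)$. Here $n\ge3$ and the $a_j\geq2$ are pairwise coprime. Put $A=a_1\cdots a_n$.

For $k\in\{1,a_1,\dots,a_n\}$, let $F_k$ be a fibre of multiplicity $k$. Write $F_k(p_1,q_1;\dots;p_g,q_g)$, $g\geq 0$, for its iterated cable with respect to the Seifert framings, with $p_i$ strands at step $i$. The algebraic knots in $\Sigma$ are the cables satisfying
$$p_i\ge2,\qquad \gcd(p_i,q_i)=1,\qquad \frac{q_1}{p_1}>\frac{A}{k^2},\qquad \frac{q_{i+1}}{p_{i+1}}>p_iq_i. \tag{1}$$

**Definition.** Let $\Sigma=\Sigma(a,b,c)$ with $a<b<c$. Choose positive integers $u,v,w$ with $av<b$, and $s\ge0$ pairs of positive integers $(\lambda_j,\mu_j)$ with $\lambda_j\ge2$. Put $q=b^2u\lambda_1\cdots\lambda_s$ and
$$\begin{aligned}
K&=F_c(u,a;\ v,bu;\ \lambda_1,\mu_1;\dots;\lambda_s,\mu_s;\ aw,q),\\
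K'&=F_c(bu,a^2v;\ \lambda_1,a\mu_1;\dots;\lambda_s,a\mu_s;\ w,q),
\end{aligned} \tag{2}$$
omitting every pair whose first entry is 1. If both knots satisfy (1), we call $(K,K')$ a *twin pair*.

We write $\Pi(K)$ for the satellite of $K$ with pattern $\Pi$. This is made precise in §2, and the trivial pattern is allowed.

**Theorem A.** *Let $\Sigma=\Sigma(a_1,\dots,a_n)$, $n\geq 3$.*

1. *Two algebraic links in $\Sigma$ have different types and equal Alexander polynomials if and only if $n=3$ and they are $\Pi(K)$ and $\Pi(K')$ for a twin pair $(K,K')$ and a pattern $\Pi$.*
2. *At most two types of algebraic links in $\Sigma$ have any given Alexander polynomial.*
3. *The Alexander polynomial is a complete invariant of algebraic links in $\Sigma$ if and only if either $n\ge4$, or $\Sigma=\Sigma(a,b,c)$ with $a<b<c$ and no integer $v$ coprime to $b$ satisfies*
$$\frac{b^2}{ac}<v<\frac ba .$$

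For example, the invariant is complete in $\Sigma(3,4,5)$ and $\Sigma(3,5,7)$, and incomplete in $\Sigma(2,5,7)$ and in every $\Sigma(2,3,c)$.

**Theorem B.** *In the Poincaré sphere $\Sigma(2,3,5)$, two algebraic links of different types have equal Alexander polynomials if and only if they are*
$$\Pi(F_5(2,9))\quad\text{and}\quad \Pi(F_5(3,4))$$
*for a common pattern $\Pi$. The knots $F_5(2,9)$ and $F_5(3,4)$ have non-homeomorphic exteriors.*

These two knots are the example of [CDG1]. So the knots in that example are inequivalent, and the example generates all coincidences. Corollary 6 gives the corresponding classification for divisorial valuations on $E_8$.

The passage from knots to links uses a more general result.

**Theorem C.** *Let $L$ be an algebraic link in any integral homology sphere that is a singularity link. Then $\Delta_L$ alone determines all pairwise linking numbers of $L$ and the Alexander polynomials of all its sublinks.*

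## 2. Splice diagrams

### Standard facts

We use the following facts from Eisenbud–Neumann [EN, §8, Theorems 9.4, 10.1, 12.1, Chapter V] and Neumann [N].

Take the dual graph of the minimal embedded resolution, with an arrowhead $i$ for each branch, and suppress the vertices of valence 2. The remaining vertices are arrowheads, *leaves*, and *nodes* (valence at least 3). At a node, each edge is weighted by the determinant of minus the intersection matrix of the part of the graph that it cuts off. The empty determinant is 1.

The result is the *splice diagram*. The weights at a node are positive and pairwise coprime. Each edge between nodes has positive *determinant*, defined as the product of its two weights minus the product of all other weights at its ends.

Deleting a leaf whose edge has weight 1, suppressing a vertex of valence 2, and collapsing an edge of determinant 0 do not change the link. For links in $\Sigma(a_1,\dots,a_n)$, the type, the minimal splice diagram and the minimal embedded resolution graph determine one another. To obtain a diagram of a sublink, one turns the other arrowheads into leaves.

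For vertices $\sigma\ne\tau$, let $m_{\sigma\tau}$ be the product of the weights adjacent to, but not on, the path from $\sigma$ to $\tau$. For a node $\sigma$, let $m_{\sigma\sigma}$ be the product of all its weights. For arrowheads $i\ne j$ we have $m_{ij}=\operatorname{lk}(K_i,K_j)$. Put $\mathbf m_\sigma=(m_{\sigma1},\dots,m_{\sigma r})$ and let $\delta_\sigma$ be the valence of $\sigma$. Then
$$P_L:=\prod_{\sigma\text{ node or leaf}}(1-\mathbf t^{\mathbf m_\sigma})^{\delta_\sigma-2}
=\begin{cases}\Delta_L,&r\ge2,\\ \Delta_L/(1-t),&r=1.\end{cases} \tag{3}$$
A factorisation into powers of binomials $1-\mathbf t^{\mathbf m}$ is unique. Hence knowing $\Delta_L$ is equivalent to knowing the formal sum
$$D(L)=\sum_{\sigma\text{ node or leaf}}(\delta_\sigma-2)[\mathbf m_\sigma].$$

Formula (3) also holds for non-minimal diagrams. Turning arrowhead $j$ into a leaf gives the Torres formula [T]:
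$$P_L|_{t_j=1}=\Bigl(1-\prod_{i\ne j}t_i^{m_{ij}}\Bigr)P_{L\setminus K_j}. \tag{4}$$

If a node $\nu$ lies on the path from $\sigma$ to $\tau$, the definitions give
$$m_{\sigma\tau}m_{\nu\nu}=m_{\sigma\nu}m_{\nu\tau}. \tag{5}$$
For nodes $\sigma,\tau$, put $h(\sigma,\tau)=m_{\sigma\sigma}m_{\tau\tau}/m_{\sigma\tau}^2$. By (5), $h$ is multiplicative along paths. For adjacent nodes it is the quotient of the two products in the edge determinant. So $h>1$ across an edge of positive determinant.

### Diagrams in a Seifert sphere

Let $\Sigma=\Sigma(a_1,\dots,a_n)$. The central curve of the minimal good resolution of $X$ gives a node $o$, the *root*. Edges leading away from $o$ are called *outward*. The minimal diagrams of algebraic links in $\Sigma$ are exactly those with the following properties.

* The weights at $o$ are $a_1,\dots,a_n$ and possibly some 1's.
* Every other node $\sigma$ has an arrowhead beyond it and at most one outward weight greater than 1. The product $p_\sigma$ of its outward weights is coprime to its inward weight $q_\sigma$.
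* Edges to leaves have weight greater than 1, and edge determinants are positive.

Indeed, the embedded resolution is obtained from the star-shaped resolution of $X$ by blowing up points. When a vertex $\sigma\neq o$ first appears, it has at most two neighbours. Later blow-ups preserve the determinants of the existing parts cut off by $\sigma$. Any new part has determinant 1 and, by minimality, carries an arrowhead. Minimality also excludes leaves of weight 1.

Conversely, such a diagram reduces to that of $\Sigma$ when the arrowheads are turned into leaves. Its negative definite plumbing graph is therefore a blow-up of the graph of $X$, by [N], and transversal discs realise the arrowheads. For $r=1$ this description is (1).

The root is the only node with at least three weights greater than 1. Hence
$$\mathbf M=(M_1,\dots,M_r):=\mathbf m_o$$
is an invariant of the type of $L$, and $M_i=M(K_i)$ depends only on $K_i$.

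It is convenient to split each node $\sigma\ne o$ that has a leaf and valence at least 4 into two nodes. The first has inward weight $q_\sigma$, the leaf of weight $p_\sigma$, and an edge of weight 1 to the second. The second has inward weight $p_\sigma q_\sigma$ and carries the remaining outward edges. The new edge has determinant 0.

In the resulting *expanded diagram*, every non-root node is either a *cabling node* (valence 3, with a leaf) or a *branching node* (no leaf). Expanded diagrams are characterised by this property and the three above, except that an outward edge from a cabling node to a branching node may have determinant 0. They correspond bijectively to minimal diagrams.

Replace the arrowhead in the diagram of a knot $K$ by a weighted tree $\Pi$, the *pattern*. If the result is an expanded diagram, we denote its link by $\Pi(K)$. This is splicing, that is, the satellite construction with the Seifert framing. Let $n_i$ be the product of the weights in $\Pi$ adjacent to, but not on, the path from $o$ to arrowhead $i$. Put $\mathbf n=(n_1,\dots,n_r)$ and $[m]\cdot\mathbf n=[m\mathbf n]$. Then
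$$D(\Pi(K))=D(K)\cdot\mathbf n+D_\Pi,\qquad \mathbf M(\Pi(K))=M(K)\,\mathbf n, \tag{6}$$
where $D_\Pi$ depends only on $\Pi$.

## 3. Proof of Theorem C

We first record a four-point property, a form of the ultrametric inequality of [GGP]:

> For distinct arrowheads $i,j,k,l$, the minimum of $m_{ij}m_{kl}$, $m_{ik}m_{jl}$, $m_{il}m_{jk}$ is attained at least twice.

To see this, label the arrowheads so that the paths $[i,j]$ and $[k,l]$ share at most one vertex. Let $\sigma\in[i,j]$ and $\tau\in[k,l]$ be the nodes closest to each other. By (5),
$$m_{ik}m_{jl}=m_{il}m_{jk}=m_{ij}m_{kl}/h(\sigma,\tau),$$
and $h(\sigma,\tau)\ge1$.

By (4), it suffices to recover the linking numbers. We use induction on $r$. A knot has $\Delta(1)=1$, so for $r=2$ formula (4) gives $m_{12}=\Delta_L(1,1)$.

Let $r\ge3$ and $i\ne j$. Setting all variables except $t_i,t_j$ equal to 1 turns $P_L$ into
$$P_{K_i\cup K_j}(t_i,t_j)\prod_{k\ne i,j}(1-t_i^{m_{ik}}t_j^{m_{jk}}).$$
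Substitute $t_i=e^{-z_i}$ and $t_j=e^{-z_j}$. The lowest homogeneous term is
$$m_{ij}\prod_{k\ne i,j}(m_{ik}z_i+m_{jk}z_j).$$
So $\Delta_L$ determines the multisets and numbers
$$R_{ij}=\{m_{ik}/m_{jk}:k\ne i,j\},\qquad S_j=\prod_{k\ne j}m_{jk}.$$

Some $R_{ij}$ has all its elements equal. Indeed, the subtree spanned by the arrowheads has a node $\nu$ with two branches that contain exactly one arrowhead each, say $i$ and $j$. Then (5) gives $m_{ik}/m_{jk}=m_{i\nu}/m_{j\nu}$ for all $k\neq i,j$.

Take any pair $(i,j)$ with $R_{ij}$ constant, and let $k\ne i,j$. For $l\ne i,j,k$ we have $m_{ik}m_{jl}=m_{il}m_{jk}$. The four-point property then gives $m_{ij}m_{kl}\ge m_{il}m_{jk}$. Therefore
$$m_{ij}/m_{kj}=\max R_{ik}.$$
These ratios, together with $S_j$, determine every linking number of $K_j$. Now (4) determines $P_{L\setminus K_j}$, and induction finishes the proof. ∎

## 4. Knots

From now on $\Sigma=\Sigma(a_1,\dots,a_n)$. For a knot $K=F_k(p_1,q_1;\dots;p_g,q_g)$ satisfying (1), put
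$$e_i=p_{i+1}\cdots p_g,\qquad \ell=e_0,\qquad x_i=q_ie_i,\qquad y_i=p_ix_i=q_ie_{i-1}.$$
Then $M=A\ell/k$, and the inequalities in (1) say that
$$M/k<x_1<y_1<x_2<\dots<x_g<y_g.$$
Formula (3) becomes
$$D(K)=(n-2)[M]-\sum_{j=1}^n[M/a_j]+[M/k]+\sum_{i=1}^g\bigl([y_i]-[x_i]\bigr). \tag{7}$$
We allow rational arguments here. For $k>1$ the term $[M/k]$ cancels one of the preceding terms.

The number $e_{i-1}$ divides $M$ but not $x_i$. Hence
$$x_i\ne M\quad\text{for all }i. \tag{8}$$

Call the intervals $[x_i,y_i)$ the *segments* of $K$, and call $p_i=y_i/x_i$ the *ratio* of the segment. The segments determine the cabling pairs, because $q_i$ is $x_i$ divided by the product of the later ratios.

**Lemma 1.** *The coefficient of $[M]$ in $D(K)$ is at least $n-2$, and every other coefficient is at most 1. The pair $(D(K),M)$ determines $K$. In particular, $D(K)$ determines $K$ if $n\ge4$.*

*Proof.* The first statement follows from (7) and (8). Given $D(K)$ and $M$, we know $[M/k]+\sum([y_i]-[x_i])$. This sum has no cancellation, so it determines $k$ and the segments. ∎

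**Lemma 2.** *A twin pair satisfies $D(K)=D(K')$ and $M(K')/M(K)=b/(av)>1$.*

*Proof.* Put $\Lambda=\lambda_1\cdots\lambda_s$. Then $\ell=auvw\Lambda$ and $\ell'=buw\Lambda$, which gives the ratio. Also $a\ell'=b\ell/v$ and $b\ell'=wq$.

The pairs involving $\lambda_j$ give the same segments in both knots. A pair with first entry 1 would contribute zero to (7), so we may keep such pairs. The remaining terms of $D(K)$ and $D(K')$ are, respectively,
$$[ab\ell]-[a\ell]-[b\ell]+([a\ell]-[a\ell/u])+([b\ell]-[b\ell/v])+([awq]-[q]),$$
$$[awq]-[b\ell/v]-[wq]+([ab\ell]-[a\ell/u])+([wq]-[q]).$$
These sums are equal. ∎

**Proposition 3.** *Let $K,K'$ be algebraic knots in $\Sigma(a,b,c)$, $a<b<c$, with $D(K)=D(K')$ and $M<M'$. Then $(K,K')$ is obtained from a twin pair by appending the same sequence of cabling pairs to both knots.*

*Proof.* Let $G=(0,M/k)\cup\bigcup_i[x_i,y_i)$, and define $G'$ in the same way for $K'$. For $d\in\{a,b,c\}$ put $J_d=[M/d,M'/d)$. For each real $x>0$, sum the coefficients in (7) of all $[m]$ with $m>x$. The equality $D(K)=D(K')$ becomes an identity of indicator functions:
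$$\mathbf 1_{G'}-\mathbf 1_G=\mathbf 1_{J_c}+\mathbf 1_{J_b}+\mathbf 1_{J_a}-\mathbf 1_{[M,M')}. \tag{9}$$

**Step 1: removing the common cabling pairs.** By Lemma 1, $[M']$ has positive coefficient in $D(K)$. Since $M'>M$, we have $M'=y_j$ for some $j$. In particular $M'\notin G$.

By (9), $G$ and $G'$ agree on $[M',\infty)$. So the segments to the right of $M'$ give the same final sequence of cabling pairs in both knots. Delete these pairs. This divides all remaining numbers by a common factor and preserves the hypotheses.

We may thus assume that $M'=y_g$. Write $(p,q)=(p_g,q_g)$. The last segment of $K$ is $[q,M')$, and $M'=pq$.

**Step 2: $k=c$.** The right side of (9) is at most 1. Evaluating it at $M/b$ and at $M/a$ gives
$$M'/c\le M/b,\qquad M'/b\le M/a .$$
Put $\alpha=\min(M,M'/a)$ and $\beta=\max(M,M'/a)$. Then (9) reads
$$\mathbf 1_{G'}-\mathbf 1_G=\mathbf 1_{J_c}+\mathbf 1_{J_b}+\mathbf 1_{[M/a,\alpha)}-\mathbf 1_{[\beta,M')}.$$
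These four intervals are nonempty, disjoint and listed from left to right. The first three lie in $G'\setminus G$, the last lies in $G\setminus G'$, and elsewhere $G$ and $G'$ agree. In particular $M/c\notin G$. Hence $k=c$ and $M=ab\ell$.

**Step 3: $a$ divides $p$.** The segment $[q,M')$ contains $[\beta,M')$ and misses $[M/a,\alpha)$. So $\alpha\le q\le\beta$. By (8), $q\ne M$.

If $q\in\{\alpha,\beta\}$, then $q=M'/a$ and $p=a$. In this case put $w=1$.

Otherwise $[q,\beta)$ is the last segment of $K'$. Then $\beta=wq$ for an integer $w$ with $2\le w<p$. If $\beta=M$, then $p\mid\ell\mid wq$, so $p\mid w$, which is impossible. Hence $\beta=M'/a$, $p=aw$ and $M=\alpha<q$.

In both cases $p=aw$ and $M'/a=wq$. Put $G_1=G\setminus[q,M')$. Rearranging (9) expresses $G'$ as a disjoint union:
$$G'=G_1\sqcup J_c\sqcup J_b\sqcup[M/a,M)\sqcup[q,wq). \tag{10}$$

**Step 4: $k'=c$.** Suppose not. Then $(0,M'/b)\subset G'$. By (10), the gap $[M'/c,M/b)$ between $J_c$ and $J_b$ is either empty, or is the segment $[x_1,y_1)$ of $K$ with $g\ge2$.

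In the first case $M'/c=M/b=a\ell$. In the second case $q_1\ell=y_1=a\ell$, so $q_1=a$ and $M'/c=x_1=ae_1$. Either way $ap$ divides $M'=pq$, so $a\mid q$. This contradicts $a\mid p$ and $\gcd(p,q)=1$.

Thus $k'=c$, and the initial component of $G'$ is $(0,M'/c)$. Also $M'=ab\ell'$, so
$$q=b\ell'/w. \tag{11}$$

**Step 5: the segment ending at $M$.** Let $I$ be the segment of $K'$ that contains $[M/a,M)$. By (8) and (10), its right endpoint is $M$. If $w>1$, it differs from the last segment $[q,wq)$. So in all cases its ratio divides $\ell'/w$, and hence $q$. In particular, the ratio of $I$ is coprime to $a$.

Suppose $I$ did not contain $J_b$. By (10), it would be $[M/a,M)$, possibly extended to the left by one segment of $K$. Its ratio would then be divisible by $a$, a contradiction. So $J_b\subset I$.

Consequently the gap $[M'/b,M/a)$ is empty or is a segment of $K$. Let $v\ge1$ be the quotient of its endpoints. Then
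$$\ell'/\ell=M'/M=b/(av), \tag{12}$$
and so $av<b$. If $v>1$, this segment has right endpoint $q_ie_{i-1}=b\ell$. Then $b\mid q_i$, while $p_i=v$. Thus $\gcd(b,v)=1$ in all cases.

To the left of $J_b$, the interval $I$ contains at most one segment of $K$. Let $u$ be its ratio, with $u=1$ if there is none. Then $I=[M/(bu),M)$.

By (10), the segments of $K$ that lie in $G_1\setminus I$ are exactly the segments of $K'$ other than $I$ and $[q,wq)$. Call them *common* segments.

**Step 6: no common segment lies to the left of $I$.** Otherwise the first segments of $K$ and $K'$ coincide, so $y_1=q_1\ell=q_1'\ell'$. By (12), $avq_1=bq_1'$. Since $\gcd(av,b)=1$, we get $b\mid q_1$, so $y_1\ge b\ell$. But $y_1<M/b=a\ell$, a contradiction.

**Step 7: reading off the pairs.** Up to omission of empty intervals, the segments of $K$ are, in order,
$$[a\ell/u,a\ell),\qquad [b\ell/v,b\ell),\qquad \text{the common segments},\qquad [q,awq).$$
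The segments of $K'$ are
$$[a\ell/u,ab\ell),\qquad \text{the common segments},\qquad [q,wq).$$
So $K$ starts with $(u,a;\,v,bu)$. By (12), $K'$ starts with $(bu,\,ab\ell/\ell')=(bu,a^2v)$.

If a common segment gives the pair $(\lambda_j,\mu_j)$ in $K$, it gives $(\lambda_j,a\mu_j)$ in $K'$, because the product of the later ratios is $a$ times smaller there. Finally, (11) gives $q=b^2u\lambda_1\cdots\lambda_s$. This is (2). ∎

## 5. Links

**Lemma 4.** *The types of the components and the pairwise linking numbers determine the type of an algebraic link in $\Sigma$.*

*Proof.* We recover the minimal diagram. The height $h(\sigma):=h(o,\sigma)$ of a node increases strictly away from the root. Let $\gamma_i$ be the path from $o$ to arrowhead $i$.

The diagram of $K_i$ retains a node $\sigma\neq o$ of $\gamma_i$ exactly when $p_\sigma>1$ and $\gamma_i$ leaves $\sigma$ by an edge of weight 1. For a retained node, the numbers $p_\sigma$, $q_\sigma$ and $h(\sigma)$ are unchanged. The weight of $\gamma_i$ at $o$ is also unchanged.

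If $\gamma_i$ and $\gamma_j$ separate at $\sigma$, then (5) gives
$$m_{ij}=M_iM_j\,h(\sigma)/A,$$
so the height of separation is known. Every non-root node either is a separation node, or has a leaf and is retained by some $K_i$. The data therefore determine the tree $\bigcup\gamma_i$, with all its nodes and their heights. They also determine the weights at $o$, since the unused $a_j$ belong to leaves.

Let $\sigma\ne o$ be a node. Some $\gamma_i$ leaves $\sigma$ by an edge of weight 1. So $p_\sigma>1$ if and only if some $K_i$ retains $\sigma$, and in that case $K_i$ gives $p_\sigma$ and $q_\sigma$. The weight $p_\sigma$ then lies on the edge followed by those $\gamma_j$ through $\sigma$ for which $K_j$ does not retain $\sigma$. If there is no such $j$, it lies on an edge to a leaf.

All outward weights are now known, and hence so is every $m_{o\sigma}$. At the remaining nodes $p_\sigma=1$, and $q_\sigma=m_{\sigma\sigma}=h(\sigma)m_{o\sigma}^2/A$. ∎

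For the rest of this section we use expanded diagrams. Suppose $r\ge2$ and all paths $\gamma_i$ leave $o$ by the same edge. Cutting just before the first branching node writes $L=\Pi(K_0)$. We call $K_0$ the *companion* of $L$ and $\Pi$ the *pattern of $L$*.

The next proof sorts the factors of $\Delta_L$ by the ratio of their exponents, an idea used in [CDG1].

**Proposition 5.** *Let $L,L'$ be two-component algebraic links in $\Sigma$ with $D(L)=D(L')$. Then $\mathbf M'=\rho\mathbf M$ for some $\rho>0$. If $\rho\ne1$, then both links have companions, their patterns are equal, and their companions satisfy $D(K_0)=D(K_0')$.*

*Proof.* By Theorem C, $m_{12}=m_{12}'$ and $D(K_i)=D(K_i')$ for $i=1,2$.

Let $\nu$ be the node where $\gamma_1$ and $\gamma_2$ separate. The nodes of $\gamma_i$ strictly beyond $\nu$ are cabling nodes. They form *arm $i$*, which may be empty.

The *slope* of a vertex $\sigma$ is $m_{\sigma1}/m_{\sigma2}$. By (5), a node $\tau$ of arm 1 has slope equal to that of $\nu$ multiplied by $h(\nu,\tau)$. On arm 2 one divides by $h(\nu,\tau)$ instead. So slopes increase strictly from $\nu$ along arm 1 and decrease strictly along arm 2. A leaf has the slope of its node. All other nodes and leaves have the slope of $\nu$, which is $M_1/M_2$.

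Group the terms of $D(L)$ into *blocks* of equal slope. Each arm node $\tau$ gives a block $[\mathbf m_\tau]-[\mathbf m_\tau/p_\tau]$. There is one further block, the *central block*. It contains $[\mathbf M]$ with positive coefficient. Indeed, the first coordinate of each of its leaf terms is some $M_1/a_j$ or some $x_i$ of the knot $K_1$, and so differs from $M_1$ by (8).

We use induction on the total number of arm nodes. Suppose arm 1 is nonempty in both links. The block of greatest slope then belongs to the last node $\tau$ of this arm in each link. It determines $p_\tau$ and $m_{\tau1}=p_\tau q_\tau$. Remove this common cabling from both links. This deletes the block and divides all other first coordinates by $p_\tau$. The conclusion for the smaller links implies the conclusion for $L$ and $L'$.

The same applies to arm 2. We may therefore assume that each arm is empty in at least one of the two links.

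*The central blocks have the same slope.* Suppose instead that $M_1/M_2>M_1'/M_2'$, exchanging the links if necessary. Then the central block of $L$ is a block of arm 1 of $L'$, and the central block of $L'$ is a block of arm 2 of $L$. So arm 1 of $L$ and arm 2 of $L'$ are empty. Moreover, the central block of $L$ has the form $[\mathbf M]-[\mathbf M/p]$.

Project $D(L)$ to the first coordinate. The blocks of arm 2 telescope to $[m_{12}]-[m_{12}/e]$, where $e$ is the product of the $p_\tau$ on that arm. By (4),
$$D(K_1)=[M_1]-[M_1/p]-[m_{12}/e].$$
By Lemma 1, $[M_1']$ has positive coefficient in $D(K_1')=D(K_1)$. Hence $M_1'=M_1$. The same argument for the second component of $L'$ gives $M_2=M_2'$. This contradicts the inequality of slopes.

Thus $\mathbf M'=\rho\mathbf M$. Counting the blocks on each side of the central slope shows that corresponding arms have equal lengths. So all four arms are empty.

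Suppose $\rho\ne1$. By Lemma 1 and Proposition 3, $n=3$ and all four components leave the root by the edge of weight $c$. So both links have companions. The pattern of $L$ is the single node $\nu$, with inward weight $m_{12}$ and coprime weights $d_1,d_2$ towards the arrowheads. These satisfy $d_2/d_1=M_1/M_2$. The same description holds for $L'$, so the patterns are equal. Now (6) gives $D(K_0)=D(K_0')$. ∎

### Proof of Theorem A

**Part 1.** For a twin pair, Lemma 2 and (6) show that $\Pi(K)$ and $\Pi(K')$ have the same Alexander polynomial and different $\mathbf M$. Hence they have different types.

Conversely, let $D(L)=D(L')$. By Theorem C, corresponding sublinks have equal Alexander polynomials, and the linking numbers agree. Proposition 5, applied to each two-component sublink, gives $\mathbf M'=\rho\mathbf M$ for a single $\rho$. If $\rho=1$, Lemmas 1 and 4 show that the types agree. We have proved:

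> $(*)$ Two algebraic links in $\Sigma$ with the same Alexander polynomial, and with the same $M_i$ for some $i$, have the same type.

Now let $\rho\ne1$. Then $n=3$ by Lemma 1. For $r=1$, Proposition 3 finishes the proof. For $r\ge2$, it shows that all components leave the root by the edge of weight $c$. So $L=\Pi(K_0)$, where $K_0$ is the companion and $\Pi$ starts at a branching node $\nu$.

Choose arrowheads $i,j$ beyond different outward edges of $\nu$, one of these edges having weight $p_\nu$. The sublink $K_i\cup K_j$ has companion $K_0$, and its branching node has the same pair $(p_\nu,q_\nu)$. By Proposition 5, $K_i'\cup K_j'$ has the same pattern as this sublink, over a companion $K_0'$ with
$$D(K_0')=D(K_0),\qquad M(K_0')=\rho M(K_0).$$

Attach the whole pattern $\Pi$ to $K_0'$. The result is an expanded diagram: the only new condition concerns the edge entering $\nu$, and it is the same condition as for $K_i'\cup K_j'$. By (6), $\Pi(K_0')$ has the same Alexander polynomial and the same vector $\rho\mathbf M$ as $L'$. By $(*)$, it has the type of $L'$.

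Finally, by Proposition 3, $K_0$ and $K_0'$ are the same iterated cable of the two members of a twin pair. Absorbing this cabling into $\Pi$ proves Part 1.

**Part 2.** Suppose three types share a polynomial. By Theorem C and $(*)$, their first components are knots with a common polynomial and distinct invariants $M<M'<M''$. Apply Proposition 3 to the third knot and each of the other two. In both applications the first cabling pair of the third knot is $(bu,a^2v)$, so $v$ is the same. Lemma 2 gives $M''/M=b/(av)=M''/M'$, a contradiction.

**Part 3.** By Part 1, we must decide when $\Sigma(a,b,c)$ has a twin pair. If it has one, then $av<b$. Condition (1) for the first pair of $K'$ gives $\gcd(v,b)=1$ and $a^2v/(bu)>ab/c$. Hence $v>b^2/(ac)$.

Conversely, let $v$ be as in the statement. Take $u=w=1$ and $s=0$, so that
$$K=F_c(v,b;\ a,b^2),\qquad K'=F_c(b,a^2v).$$
The knot $K'$ satisfies (1) by the choice of $v$. If $v=1$, the inequality required for $K$ is $b^2/a>ab/c$, which holds. If $v>1$, the required inequalities are $b/v>ab/c$ and $b^2/a>vb$. Both follow from $av<b<c$. ∎

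## 6. The Poincaré sphere

### Proof of Theorem B

Consider a twin pair for $(a,b,c)=(2,3,5)$. The inequality $2v<3$ forces $v=1$, so $M'/M=3/2$. Condition (1) for $K'$ gives $4/(3u)>6/5$, so $u=1$.

The first segment of $K'$ ends at $M$. If $s\ge1$ or $w>1$, then $K'$ has a second segment, whose left endpoint is at most $q$. This would give $M<q$ and $M'=2wq>2M$, a contradiction. Hence $s=0$, $w=1$ and $q=9$.

So the only possible twin pair is $(F_5(2,9),F_5(3,4))$, and both knots satisfy (1). Theorem A gives the classification.

The exterior of each of these knots is the union of the exterior of $F_5$ and a cable space. The edge determinants are nonzero, so these are the JSJ decompositions. The cable space is the only piece with two boundary tori. Its fundamental group modulo the centre is $\mathbb Z*\mathbb Z/2$ for the first knot and $\mathbb Z*\mathbb Z/3$ for the second. Hence the exteriors are not homeomorphic. ∎

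The common series of the two knots is
$$\frac{(1-t^{12})(1-t^{18})}{(1-t^4)(1-t^6)(1-t^9)}.$$
The knot $F_5(3,4)$ comes from a smooth disc transversal to $D_6$, and $F_5(2,9)$ comes from a $(2,5)$-cusp transversal to $D_8$. These are the two curves of [CDG1].

The edge determinant condition turns Theorem B into a direct test. An algebraic link in the Poincaré sphere shares its Alexander polynomial with another type exactly when it is one of the following:

* a link $\Pi(F_5(2,9))$;
* a link $\Pi(F_5(3,4))$, where $\Pi$ is trivial or its first node $\sigma$ satisfies $q_\sigma/p_\sigma\ge18$.

### Divisorial valuations

Let $V=(v_1,\dots,v_r)$ be distinct divisorial valuations on the $E_8$ singularity, given by components $E_1,\dots,E_r$ of the minimal resolution of the collection. Its Poincaré series is [CDG1, §2]
$$P_V(\mathbf t)=\prod_\sigma(1-\mathbf t^{\mathbf d_\sigma})^{\delta_\sigma-2}.$$
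Here $\sigma$ runs over all exceptional components, and $\delta_\sigma$ is the valence in the resolution graph. The vector $\mathbf d_\sigma=(d_{\sigma1},\dots,d_{\sigma r})$ consists of the entries of minus the inverse intersection matrix in the columns of $E_1,\dots,E_r$. We write $\mathbf d_i$ for the vector of $E_i$.

Let $L(V)$ be the link with $2r$ components given by two general transversal discs at each $E_i$.

**Corollary 6.** *Let $V,V'$ be collections of divisorial valuations on $E_8$ with combinatorially different minimal resolutions. Then $P_V=P_{V'}$ if and only if*
$$\{L(V),L(V')\}=\{\Pi(F_5(2,9)),\ \Pi(F_5(3,4))\}$$
*for some pattern $\Pi$. At most two combinatorial types share a Poincaré series.*

*Proof.* Every $(-1)$-curve in the minimal resolution of $V$ is some $E_i$, and it has valence at least 3 once the two arrowheads are added. So this resolution is also the minimal embedded resolution for $L(V)$. The types of $V$ and $L(V)$ therefore determine each other.

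By Theorems A and B, it remains to show that $P_V$ and $P_{L(V)}$ determine each other. Let $t_i',t_i''$ be the variables of the two discs at $E_i$, and put $t_i=t_i't_i''$. Then (3) gives
$$P_{L(V)}=P_V(\mathbf t)\prod_{i=1}^r(1-\mathbf t^{\mathbf d_i})^2.$$
So it suffices to recover the matrix $(d_{ij})$ from either series. Its entries are linking numbers of $L(V)$, so $P_{L(V)}$ determines it by Theorem C.

Now start from $P_V$. Let $K_i$ be the knot of one disc at $E_i$. Setting $t_i=t$ and all other variables equal to 1 gives
$$\frac{\Delta_{K_i}(t)}{(1-t)(1-t^{d_{ii}})}.$$
After multiplication by $(1-t)^2$, this tends to $1/d_{ii}$ as $t\to1$. So $d_{ii}$ is determined.

For $i\ne j$, setting $t_i=t_j=t$ and all other variables equal to 1 gives
$$\frac{\Delta_{K_i\cup K_j}(t,t)}{(1-t^{d_{ii}+d_{ij}})(1-t^{d_{jj}+d_{ij}})}.$$
After multiplication by $(1-t)^2$, this tends to $f(d_{ij})$, where
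$$f(x)=\frac{x}{(d_{ii}+x)(d_{jj}+x)}.$$
The function $f$ is strictly increasing on $(0,\sqrt{d_{ii}d_{jj}})$. By positive definiteness, $d_{ij}$ lies in this interval. So $d_{ij}$ is determined. ∎
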